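\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rea}{Re}

\title[3D energy-critical magnetic NLS]
{Sharp thresholds for ground states of the 3D energy-critical Schr\"odinger equation with a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the three dimensional energy-critical Schr\"odinger equation with a magnetic field has a ground state. We first prove, on bounded Lipschitz domains and for periodic fields on $\R^3$, that the magnetic Sobolev quotient has a minimizer if and only if the modulus of the Green function has a positive regular part at some point. This extends Druet's solution of a conjecture of Brezis to magnetic operators, which have no maximum principle. We next show that, for a constant field of strength $b$, ground states exist exactly for the frequencies $-b<\omega<-\kappa_*b$, where $\kappa_*\approx0.3946$ is given by a zero of the Hurwitz zeta function. Finally, we prove that normalized ground states exist exactly for the masses $0<c<3\pi^2/b$.
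\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We study standing waves $u(t,x)=e^{i\omega t}\phi(x)$ of the equation
\begin{equation}\label{NLS}
i\partial_tu+(\nabla+iA)^2u=-|u|^\alpha u,\qquad (t,x)\in\R\times\R^3.
\end{equation}
The main example is the constant magnetic field $\curl A=(0,0,b)$, given by
\begin{equation}\label{defi-A}
A(x)=\frac b2(-x_2,x_1,0),\qquad b>0.
\end{equation}
(Complex conjugation reverses the sign of $b$.) We are interested in the energy-critical power $\alpha=4$, for which the profile solves
\begin{equation}\label{ell}
-(\nabla+iA)^2\phi+\omega\phi=|\phi|^4\phi
\end{equation}
in the space $H^1_A(\R^3):=\{f\in L^2:(\nabla+iA)f\in L^2\}$.

For $0<\alpha<4$, the study of these waves goes back to M.~J.~Esteban and P.-L.~Lions \cite{EL} and to T.~Cazenave and M.~J.~Esteban \cite{CE}. More recently, V.~D.~Dinh \cite{Dinh} obtained ground states for all $\omega>-b$, and stable waves of small mass up to, but not including, the power $\alpha=4$.

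At the critical power in $\R^N$, with a potential $V$ in place of $\omega$, the diamagnetic inequality rules out ground states if $V\geq0$ and the field is not zero \cite{EL,AS}. For $N\geq4$, G.~Arioli and A.~Szulkin \cite{AS} proved, under coercivity and decay or periodicity assumptions, that a ground state exists once $V$ is negative near one point (see also \cite{CS}). The threshold is then local and does not see the field. H.~Brezis and L.~Nirenberg \cite{BN} discovered that the dimension $N=3$ behaves differently, already when $A=0$. As far as we know, the three dimensional threshold has not been determined in the presence of a magnetic field, even a constant one.

We settle this problem in three parts:
\begin{itemize}
\item We give a necessary and sufficient condition for the existence of ground states, for a general class of fields.
\item We compute the exact range of frequencies for the constant field.
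\item We compute the exact range of masses for the constant field.
\end{itemize}

\subsection{A criterion for general magnetic fields}
Let $A\in C^1(\R^3,\R^3)$ and $V\in L^\infty(\Omega,\R)$, where one of the following holds:
\begin{itemize}
\item[(B)] $\Omega\subset\R^3$ is a bounded Lipschitz domain;
\item[(P)] $\Omega=\R^3$, and both $\curl A$ and $V$ are $\Z^3$-periodic.
\end{itemize}
Write $\nabla_A:=\nabla+iA$ and let $X$ be the closure of $C_0^\infty(\Omega)$ in $H^1_A(\R^3)$. We denote by $\Hc=-\nabla_A^2+V$ the self-adjoint operator of the form
\[
q(f):=\int|\nabla_Af|^2+V|f|^2\,dx,\qquad f\in X,
\]
and we call $\Hc$ coercive if its spectrum lies in $(0,\infty)$. The problem is to minimize
\[
\Sc(\Hc):=\inf\left\{q(f)\ :\ f\in X,\ \|f\|_6=1\right\}.
\]
A suitable multiple of a minimizer solves $\Hc\phi=|\phi|^4\phi$. Functions concentrating at a point show that $\Sc(\Hc)$ is at most the best Sobolev constant
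\[
\Sc:=\frac34(2\pi^2)^{2/3}.
\]
Let $G$ be the integral kernel of $\Hc^{-1}$ and $\Gamma(x):=(4\pi|x|)^{-1}$. We will see in Lemma \ref{lem-green} that the gauge invariant regular part
\begin{equation}\label{defi-m}
m_\Hc(x):=\lim_{y\to x}\big(|G(x,y)|-\Gamma(x-y)\big),\qquad x\in\Omega,
\end{equation}
is well defined. Without a magnetic field, the following result was conjectured by H.~Brezis \cite{Brezis} and proved by O.~Druet \cite{Druet}.

\begin{proposition}[\cite{Druet}]
Let $\Omega$ be smooth and bounded, $A=0$, $V$ be smooth and bounded, and $\Hc$ be coercive. Then $\Sc(\Hc)$ is attained if and only if $\Sc(\Hc)<\Sc$, and this happens if and only if $m_\Hc$ is positive somewhere.
\end{proposition}

Our first theorem allows a magnetic field.

\begin{theorem}\label{theo-crit}
Assume {\rm(B)} or {\rm(P)}, and let $\Hc$ be coercive. The following are equivalent:
\begin{itemize}
\item[(1)] $m_\Hc(x_0)>0$ for some $x_0\in\Omega$;
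\item[(2)] $\Sc(\Hc)<\Sc$;
\item[(3)] $\Sc(\Hc)$ is attained.
\end{itemize}
\end{theorem}

\begin{remark}
The difficult implication is $(2)\Rightarrow(1)$. For $A=0$, it is obtained from the asymptotic shape of concentrating positive minimizers (see \cite{Druet,Esposito,FKK}). Here minimizers are complex valued. Passing to their modulus does not help, because $-\Delta+V$ need not be positive when $\Hc$ is. We replace the asymptotic analysis by a localized Hardy--Littlewood--Sobolev inequality (Lemma \ref{lem-local}), which applies to all concentrated functions and not only to solutions.

Two other ingredients are borrowed. That a positive regular part lowers the quotient goes back to \cite{Schoen,Brezis}. The second variation argument of Lemma \ref{lem-hersch} is that of Druet \cite{Druet}, who used a device of J.~Hersch \cite{Hersch}.
\end{remark}

\subsection{Ground state standing waves}
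From now on in this introduction, $A$ is as in \eqref{defi-A}. We set
\[
M(f):=\|f\|_2^2,\qquad E(f):=\frac12\|\nabla_Af\|_2^2-\frac16\|f\|_6^6,
\]
and
\[
d(\omega):=\inf\left\{E(f)+\frac\omega2M(f)\ :\ f\in H^1_A(\R^3)\setminus\{0\},\ \|\nabla_Af\|_2^2+\omega\|f\|_2^2=\|f\|_6^6\right\}.
\]
By a \emph{ground state} we mean a minimizer for $d(\omega)$. The Hurwitz zeta function at $1/2$ is given by
\begin{equation}\label{zeta}
\zeta(1/2,a)=\frac1{\sqrt\pi}\int_0^\infty\left(\frac{e^{-as}}{1-e^{-s}}-\frac1s\right)\frac{ds}{\sqrt s},\qquad a>0.
\end{equation}
It is strictly decreasing in $a$, tends to $+\infty$ as $a\to0$, and is negative at $a=1/2$. Let $a_*\in(0,1/2)$ be its only zero and
\[
\kappa_*:=1-2a_*.
\]
Numerically $a_*\approx0.3027$ and $\kappa_*\approx0.3946$; these values are not used in the proofs.

\begin{theorem}\label{theo-freq}
Let $A$ be as in \eqref{defi-A} and $\omega\in\R$.
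\begin{itemize}
\item[(1)] A ground state exists if and only if $-b<\omega<-\kappa_*b$. In that case it is a solution of \eqref{ell} of least action $E+\frac\omega2M$ among non-zero solutions.
\item[(2)] For all $f\in H^1_A(\R^3)\setminus\{0\}$,
\begin{equation}\label{sharp}
\|(\nabla+iA)f\|_2^2>\Sc\|f\|_6^2+\kappa_*b\|f\|_2^2.
\end{equation}
Neither $\Sc$ nor $\kappa_*$ can be replaced by a larger number.
\end{itemize}
\end{theorem}

\begin{remark}
Inequality \eqref{sharp} is the critical endpoint of the magnetic interpolation inequalities studied in \cite{DELL}. For the isotropic oscillator $-\Delta+|x|^2$ in $\R^3$, the range $-3<\omega<-1$ of positive solutions is known from \cite{Selem}, see also \cite{PS}. That problem is radial, whereas \eqref{ell} is not. The function $\zeta(1/2,\cdot)$ is familiar from point interactions in transversally confined systems, see e.g.\ \cite{BMO}.
\end{remark}

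\subsection{Normalized standing waves}
We now prescribe the mass and let $\omega$ be a Lagrange multiplier. By Lemma \ref{lem-poho}, the functional
\[
Z(f):=\|\partial_3f\|_2^2-\frac13\|f\|_6^6
\]
vanishes on every solution of \eqref{ell}. For $c>0$, we therefore consider
\[
J(c):=\inf\left\{E(f)\ :\ f\in H^1_A(\R^3),\ M(f)=c,\ Z(f)=0\right\}.
\]
A \emph{normalized ground state} of mass $c$ is a minimizer for $J(c)$ which solves \eqref{ell} for some $\omega\in\R$. It has the least energy among all solutions of mass $c$.

\begin{theorem}\label{theo-mass}
Let $A$ be as in \eqref{defi-A} and $c_*:=3\pi^2/b$.
\begin{itemize}
\item[(1)] If $0<c<c_*$, then there is a normalized ground state of mass $c$ with frequency $\omega>-b$, and
\[
\frac{bc}2<J(c)<\frac{bc}2+\frac13\Sc^{3/2}.
\]
\item[(2)] If $c\geq c_*$, then $J(c)=bc/2$ and there is no normalized ground state of mass $c$.
\end{itemize}
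\end{theorem}

\begin{remark}
Our existence proofs are built on the argument of \cite[Section 4]{Dinh}. There, a vanishing sequence of mass $c$ is shown to have energy at least $bc/2$. This level is undercut by
\begin{equation}\label{trial}
f_\lambda(x)=g(x_\perp)\lambda^{1/2}h(\lambda x_3),\qquad g(x_\perp):=\sqrt{\frac b{2\pi}}\,e^{-b|x_\perp|^2/4},\quad x_\perp=(x_1,x_2),
\end{equation}
since the nonlinear gain $\lambda^{\alpha/2}$ exceeds the kinetic cost $\lambda^2$ for small $\lambda$. A magnetic translation, the Brezis--Lieb lemma and a change of amplitude then produce a minimizer.

When $\alpha=4$, gain and cost have the same order, and a vanishing sequence may also concentrate. We keep the scheme, but with the threshold of Lemma \ref{lem-nonvan}. The functions \eqref{trial} give the endpoints $\omega=-b$ and $c=c_*$. We also use them in the \emph{second variation}, where the gain is again larger than the cost. This is what prevents a loss of mass in Theorem \ref{theo-mass}.
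\end{remark}

\begin{remark}
The non-existence statements concern the levels $d(\omega)$ and $J(c)$. They do not exclude excited solutions. We make no claim about uniqueness or stability.
\end{remark}

Let us mention some related work. Qualitative properties of subcritical magnetic ground states are studied in \cite{BNV,AGLM}. If $\phi$ is axially symmetric, then \eqref{ell} becomes an equation with a partial harmonic confinement. Positive solutions of such equations at or near the bottom of the spectrum are considered in \cite{CWZZ,Zhong}. Constraints that involve only the unconfined directions, as $Z$ does, appear for subcritical powers in \cite{AC,LMSZ}.

Section \ref{S2} contains the compactness lemma and the properties of the Green function. Theorems \ref{theo-crit}, \ref{theo-freq} and \ref{theo-mass} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively.

\section{Preliminaries}\label{S2}

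In this section and the next, we assume (B) or (P). Functions on $\Omega$ are extended by zero, and $\scal{f,u}:=\int\overline fu\,dx$. The diamagnetic inequality $|\nabla|f||\leq|\nabla_Af|$ (see \cite{LL}) gives
\begin{equation}\label{sobolev}
\Sc\|f\|_6^2\leq\|\nabla_Af\|_2^2,\qquad f\in X.
\end{equation}
Its resolvent form (see \cite{HS}) reads
\begin{equation}\label{diamag}
|(1-\nabla_A^2)^{-1}f|\leq(1-\Delta)^{-1}|f|,
\end{equation}
with Dirichlet conditions on both sides in case (B). We also use the sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}
\begin{equation}\label{HLS}
\iint\Gamma(x-y)|f(x)||f(y)|\,dxdy\leq\Sc^{-1}\|f\|_{6/5}^2.
\end{equation}
Equality holds for $F(x):=(1+|x|^2)^{-5/2}$, and $\Gamma*F=\frac13(1+|x|^2)^{-1/2}$.

If $\Hc$ is coercive, then $q^{1/2}$ is an equivalent norm on $X$. Hence $\Sc(\Hc)>0$, and $\Hc^{-1}$ is bounded from $L^{6/5}$ to $X\subset L^6$. The Cauchy--Schwarz inequality for $q$ yields
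\begin{equation}\label{dual}
|\scal{f,u}|^2\leq\scal{f,\Hc^{-1}f}q(u),\qquad f\in L^{6/5}(\Omega),\ u\in X.
\end{equation}

In case (P), for $j\in\Z^3$ we can write $A(\cdot+j)-A=\nabla\theta_j$. The magnetic translation $f\mapsto e^{i\theta_j}f(\cdot+j)$ preserves $q$, the norm of $X$ and all Lebesgue norms. In case (B), only the identity counts as a magnetic translation.

The first lemma is the critical counterpart of \cite[Lemmas 2.6 and 4.1]{Dinh}.

\begin{lemma}\label{lem-nonvan}
Assume that $q\geq0$. Let $(f_n)$ be bounded in $X$ and
\[
\limsup_{n\to\infty}\left(q(f_n)-\Sc\|f_n\|_6^2\right)<0.
\]
Then, after passing to a subsequence and applying magnetic translations, $f_n$ converges weakly in $X$ and almost everywhere to some $f\neq0$.
\end{lemma}

\begin{proof}
For $f\in X$, let $w:=f/\max(1,|f|)\in X$. On the set $\{|f|>1\}$ we have
\[
|\nabla_Af|^2=|\nabla|f||^2+|f|^2|\nabla_Aw|^2.
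\]
Therefore
\[
q(f)\geq q(w)+\|\nabla(|f|-1)_+\|_2^2-\|V\|_\infty\int_{|f|>1}|f|^2dx.
\]
Since $q(w)\geq0$, $|f|=|w|+(|f|-1)_+$ and $\|w\|_6^6\leq\|f\|_4^4$, the Sobolev inequality gives
\[
q(f)\geq\Sc\big(\|f\|_6-\|f\|_4^{2/3}\big)_+^2-\|V\|_\infty\|f\|_4^4.
\]
The hypothesis thus forces $\liminf\|f_n\|_4>0$. In case (B), we conclude by Rellich's theorem. In case (P), we sum the Sobolev inequality for $|f_n|$ over the cubes $Q_j=j+(0,1)^3$ to get
\[
\|f_n\|_4^4\leq C\sup_{j\in\Z^3}\|f_n\|^2_{L^4(Q_j)}\|f_n\|_X^2.
\]
After magnetic translations, $\|f_n\|_{L^4(Q_0)}$ is bounded away from zero. The claim follows because $X$ embeds compactly in $L^4_{\rm loc}$.
\end{proof}

Let $\Gamma_\Omega$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, so that $\Gamma_\Omega(x,y)=\Gamma(x-y)$ in case (P).

\begin{lemma}\label{lem-green}
Let $\Hc$ be coercive. Then $\Hc^{-1}$ has a Hermitian kernel $G$, continuous off the diagonal, with the following properties.
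\begin{itemize}
\item[(1)] $\sup_x\|G(x,\cdot)\|_2<\infty$ and $|G(x,y)|\leq\Gamma_\Omega(x,y)+C$.
\item[(2)] There is $k\in C(\Omega\times\Omega)$ such that
\[
G(x,y)=e^{-iA(y)\cdot(x-y)}\big(\Gamma(x-y)+k(x,y)\big).
\]
In particular, $|G(x,y)|-\Gamma(x-y)\to\rea k(x_0,x_0)=m_\Hc(x_0)$ as $x,y\to x_0\in\Omega$.
\item[(3)] $m_{\Hc+t}(x)<m_\Hc(x)$ for all $t>0$ and $x\in\Omega$.
\item[(4)] If $m_\Hc<0$ everywhere, then there are $r,\delta>0$ such that
\begin{equation}\label{kernel}
|G(x,y)|\leq\Gamma(x-y)-\delta\qquad\text{for }x,y\in\Omega,\ 0<|x-y|\leq4r.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Set $\Hc_0:=1-\nabla_A^2$. By \eqref{diamag}, $\Hc_0^{-1}$ is bounded from $L^2$ to $L^\infty$. The same is true of
\[
\Hc^{-1}=\Hc_0^{-1}+\Hc_0^{-1}(1-V)\Hc^{-1}.
\]
For $f\in L^2$, interior regularity gives $\Hc^{-1}f\in H^2_{\rm loc}(\Omega)\subset C(\Omega)$. Hence there are $G_y\in L^2$, bounded uniformly in $y\in\Omega$, such that $(\Hc^{-1}f)(y)=\scal{G_y,f}$. We put $G(x,y):=G_y(x)$.

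(2) Let $y$ range over a compact set $K\subset\Omega$. Take $\chi\in C_0^\infty(\R^3)$ equal to $1$ near the origin, with $K+\operatorname{supp}\chi\subset\Omega$, and set
\[
p_y(x):=e^{-iA(y)\cdot(x-y)}(\chi\Gamma)(x-y).
\]
The phase replaces $A$ by $A-A(y)=O(|x-y|)$. Thus $(-\nabla_A^2+V)p_y=\delta_y+\rho_y$ in the sense of distributions, where $\rho_y$ is supported in $y+\operatorname{supp}\chi$ and $|\rho_y(x)|\leq C|x-y|^{-1}$. For almost every $x$, $\rho_y(x)$ is continuous in $y\neq x$. By Vitali's theorem, $y\mapsto\rho_y$ is continuous into $L^2$. Testing against $\Hc^{-1}f\in H^2_{\rm loc}$, we find
\[
\scal{p_y,f}=(\Hc^{-1}f)(y)+\scal{\rho_y,\Hc^{-1}f},\qquad\text{that is,}\qquad G_y=p_y-\Hc^{-1}\rho_y.
\]
The last term is jointly continuous in $(x,y)$, which proves (2). Since $\Hc^{-1}$ is self-adjoint, $G(x,y)=\overline{G(y,x)}$, and $G$ is its kernel.

(1) The $L^2$ bound has been proved. Let $G^0$ be the kernel of $\Hc_0^{-1}$. The resolvent identity gives $G_y=G^0_y+\Hc_0^{-1}(1-V)G_y$. The last term is uniformly bounded, and $|G^0|\leq\Gamma_\Omega$ by \eqref{diamag}.

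(3) Let $G^t$ be the kernel of $(\Hc+t)^{-1}$. Then $G_y-G^t_y=t\Hc^{-1}G^t_y$. Evaluating this continuous function at $y$, we get
\[
m_\Hc(y)-m_{\Hc+t}(y)=t\rea\scal{G_y,G_y^t}=t\|G_y^t\|_2^2+t^2\scal{\Hc^{-1}G_y^t,G_y^t}>0.
\]

(4) Otherwise there are $x_n\neq y_n$ with $|x_n-y_n|\to0$ and
\[
\liminf_{n\to\infty}\big(|G(x_n,y_n)|-\Gamma(x_n-y_n)\big)\geq0.
\]
In case (P) we have $|G(x+j,y+j)|=|G(x,y)|$ for $j\in\Z^3$. So in both cases we may assume that $x_n,y_n\to\xi\in\overline\Omega$. By (2), $\xi\notin\Omega$, hence we are in case (B) and $\xi\in\partial\Omega$.

For $\eps>0$, let $v_\eps\in C(\overline\Omega)$ be harmonic in $\Omega$ with boundary values $(4\pi(|\cdot-\xi|+\eps))^{-1}$. The function $\Gamma(\cdot-y)-\Gamma_\Omega(\cdot,y)$ is harmonic with boundary values $\Gamma(\cdot-y)$, so it is at least $v_\eps$ when $|y-\xi|<\eps$. As $v_\eps(x_n)\to(4\pi\eps)^{-1}$ and $\eps$ is arbitrary, we obtain $\Gamma(x_n-y_n)-\Gamma_\Omega(x_n,y_n)\to\infty$. This contradicts (1).
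\end{proof}

\section{Existence of minimizers for general magnetic fields}\label{S3}

The proof of Theorem \ref{theo-crit} rests on three lemmas, in which $\Hc$ is coercive. The first one provides trial functions.

\begin{lemma}\label{lem-trial}
Assume that $m_\Hc(x_0)>0$. For small $\eps>0$, there are $u_\eps\in X$ such that
\[
\|u_\eps\|_6=1,\qquad q(u_\eps)<\Sc,\qquad\|u_\eps\|_2\leq C\eps^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $B:=B(x_0,r)\Subset\Omega$ and $F_\eps(x):=\eps^{-5/2}F((x-x_0)/\eps)$, and set
\[
f(x):=e^{-iA(x_0)\cdot x}F_\eps(x)\mathbf1_B(x).
\]
For $x,y\in B$, the angle $\vartheta:=(A(x_0)-A(y))\cdot(x-y)$ satisfies $|\vartheta|\leq Cr|x-y|$. By Lemma \ref{lem-green}(2), we can fix $r$ so small that
\[
\rea\left[e^{i\vartheta}\big(\Gamma(x-y)+k(x,y)\big)\right]\geq\Gamma(x-y)+\frac12m_\Hc(x_0)\quad\text{on }B\times B.
\]
Since $\int_{\R^3\setminus B}F_\eps\,(\Gamma*F_\eps)\,dx=O(\eps^3)$ and $\|f\|_1=\eps^{1/2}(\|F\|_1+o(1))$, it follows that
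\[
\scal{f,\Hc^{-1}f}\geq\Sc^{-1}\|F\|_{6/5}^2-C\eps^3+\frac12m_\Hc(x_0)\|f\|_1^2>\Sc^{-1}\|F\|_{6/5}^2
\]
for small $\eps$. The function $u:=\Hc^{-1}f$ satisfies $q(u)=\scal{f,u}\leq\|F\|_{6/5}\|u\|_6$. Hence
\[
\frac{q(u)}{\|u\|_6^2}\leq\frac{\|F\|_{6/5}^2}{q(u)}<\Sc,\qquad\|u\|_6>\Sc^{-1}\|F\|_{6/5}.
\]
Moreover, $\|u\|_2\leq C\|f\|_1$ by Lemma \ref{lem-green}(1). We take $u_\eps:=u/\|u\|_6$.
\end{proof}

For $a\in\R^3$ and $\ell>0$, define
\[
W_{a,\ell}(x):=(2\pi^2)^{-1/3}\frac{2\ell}{\ell^2+|x-a|^2},\qquad W:=W_{0,1}.
\]
Note that $\|W_{a,\ell}\|_3=1$ and $W\notin L^1(\R^3)$.

\begin{lemma}\label{lem-hersch}
If $u$ is a minimizer for $\Sc(\Hc)$, then there are $a\in\R^3$ and $\ell>0$ such that
\[
\int W_{a,\ell}^2|u|^2dx\geq\frac{\Sc(\Hc)}{\Sc}.
\]
\end{lemma}

\begin{proof}
Write $\sigma:=\Sc(\Hc)$, so that $\Hc u=\sigma|u|^4u$. Let $\psi$ be real, bounded and Lipschitz, with $\int\psi|u|^6dx=0$. Testing the equation with $(1+s\psi)^2u$, we get
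\[
q((1+s\psi)u)=\sigma+s^2\int\left(\sigma\psi^2|u|^6+|\nabla\psi|^2|u|^2\right)dx.
\]
On the other hand, $\|(1+s\psi)u\|_6^2=1+5s^2\int\psi^2|u|^6dx+O(s^3)$. By minimality,
\begin{equation}\label{second}
\int|\nabla\psi|^2|u|^2dx\geq4\sigma\int\psi^2|u|^6dx.
\end{equation}
Consider the inverse stereographic projections
\[
\Psi_{a,\ell}(x):=\frac{\big(2\ell(x-a),\ \ell^2-|x-a|^2\big)}{\ell^2+|x-a|^2}\in\mathbb S^3.
\]
Hersch's lemma (\cite{Hersch}, see also \cite{Druet,FL}) states that for any probability density $\mu$ on $\R^3$ there are $a,\ell$ with $\int\Psi_{a,\ell}\,\mu\,dx=0$. We use it for $\mu=|u|^6$ and sum \eqref{second} over the four components of $\Psi_{a,\ell}$. The result follows from
\[
|\Psi_{a,\ell}|^2=1,\qquad|\nabla\Psi_{a,\ell}|^2=3(2\pi^2)^{2/3}W_{a,\ell}^2=4\Sc W_{a,\ell}^2.\qedhere
\]
\end{proof}

The next lemma is the main new estimate. Cutting off a small tail of $f$ produces an error which is quadratic in the tail, but it saves the power $6/5$ of the tail in the norm.

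\begin{lemma}\label{lem-local}
Assume that $m_\Hc<0$ everywhere. There are $r,\eta>0$ with the following property. If $\|f\|_{6/5}=1$ and $\int_{|x-a|>r}|f|^{6/5}dx<\eta$ for some $a\in\R^3$, then
\[
\scal{f,\Hc^{-1}f}\leq\Sc^{-1}.
\]
\end{lemma}

\begin{proof}
Take $r,\delta$ from \eqref{kernel}. The constants below do not depend on $a$, $f$ or $\eta$. By density, we may assume that $f\in L^2$. Set
\[
\theta(x):=\min\left\{1,\big(|x-a|/r-1\big)_+\right\},\qquad f_1:=(1-\theta^6)f,\qquad f_2:=\theta^6f,
\]
and $\beta:=\int\theta^6|f|^{6/5}dx\leq\eta$. We have
\begin{equation}\label{pieces}
\|f_1\|_{6/5}^{6/5}\leq1-\beta,\qquad\|f_2\|_{6/5}\leq\|\theta^5f\|_{6/5}=\beta^{5/6},\qquad\|\theta f\|_{6/5}\leq\beta^{1/6}\eta^{2/3},
\end{equation}
the last bound being H\"older's inequality on $\{|x-a|>r\}$.

The support of $f_1$ has diameter at most $4r$. So \eqref{kernel} and \eqref{HLS} give
\[
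\scal{f_1,\Hc^{-1}f_1}\leq\Sc^{-1}(1-\beta)-\delta\|f_1\|_1^2.
\]
Next, $\scal{f_2,\Hc^{-1}f_2}\leq C\beta^{5/3}$. In the mixed term, we move one factor $\theta$ to the left:
\[
\scal{f_1,\Hc^{-1}f_2}=\scal{\theta f_1,\Hc^{-1}(\theta^5f)}+\iint\overline{f_1(x)}\,N(x,y)\,(\theta^5f)(y)\,dxdy,
\]
where $N(x,y):=G(x,y)(\theta(y)-\theta(x))$. Since $|\theta(y)-\theta(x)|\leq\min\{1,|x-y|/r\}$, Lemma \ref{lem-green}(1) shows that $N(x,\cdot)$ is bounded in $L^2\cap L^\infty$, and hence in $L^6$, uniformly in $x$. Together with \eqref{pieces}, this gives
\[
2\left|\scal{f_1,\Hc^{-1}f_2}\right|\leq C\eta^{2/3}\beta+C\|f_1\|_1\beta^{5/6}\leq C\eta^{2/3}\beta+\delta\|f_1\|_1^2+C\beta^{5/3}.
\]
We add the three estimates and use $\beta^{5/3}\leq\eta^{2/3}\beta$ to obtain
\[
\scal{f,\Hc^{-1}f}\leq\Sc^{-1}-\big(\Sc^{-1}-C\eta^{2/3}\big)\beta.
\]
It remains to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-crit}]
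Lemma \ref{lem-trial} gives $(1)\Rightarrow(2)$. We prove the other implications in three steps.

{\bf Step 1. $(2)\Rightarrow(3)$.} A minimizing sequence $(f_n)$ is bounded in $X$. By Lemma \ref{lem-nonvan}, we may assume that it converges weakly and almost everywhere to $f\neq0$. Let $s:=\|f\|_6^6\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|f_n-f\|_6^6\to1-s$. Therefore
\[
\Sc(\Hc)=q(f)+\lim_{n\to\infty}q(f_n-f)\geq\Sc(\Hc)\big(s^{1/3}+(1-s)^{1/3}\big).
\]
This forces $s=1$, and $f$ is a minimizer.

{\bf Step 2. $(3)\Rightarrow(2)$.} Suppose that $\Sc(\Hc)=\Sc$ is attained at $u$. By Lemma \ref{lem-hersch},
\[
1\leq\int W_{a,\ell}^2|u|^2dx\leq\|W_{a,\ell}\|_3^2\|u\|_6^2=1.
\]
Equality in H\"older's inequality means that $|u|^2=W_{a,\ell}$. This is impossible since $u\in L^2$.

{\bf Step 3. $(2)\Rightarrow(1)$.} Suppose that $\Sc(\Hc)<\Sc$ and $m_\Hc\leq0$. The function $\sigma(t):=\Sc(\Hc+t)$ is non-decreasing and concave. It is finite on an open interval containing $[0,\infty)$, hence continuous there. By \eqref{sobolev}, it equals $\Sc$ for $t\geq\|V\|_\infty$. So there is a bounded increasing sequence $0<t_1<t_2<\cdots$ with
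\[
\sigma(t_n)<\Sc,\qquad\sigma(t_n)\to\Sc.
\]
By Step 1, $\sigma(t_n)$ has a minimizer $u_n$. The norms $\|u_n\|_2$ are bounded because $\Hc$ is coercive.

Take $a_n,\ell_n$ from Lemma \ref{lem-hersch} and set $v_n(x):=\ell_n|u_n(a_n+\ell_nx)|^2$. Then $\|v_n\|_3=1$ and $\int W^2v_n\,dx\to1$. Thus $\|v_n+W\|_3\to2$, and $v_n\to W$ in $L^3$ by uniform convexity. As $W\notin L^1$, Fatou's lemma gives
\[
\ell_n^{-2}\|u_n\|_2^2=\|v_n\|_1\to\infty.
\]
Hence $\ell_n\to0$. It follows that $f_n:=|u_n|^4u_n$ satisfies $\|f_n\|_{6/5}=1$ and
\[
\int_{|x-a_n|>r}|f_n|^{6/5}dx=\int_{|x|>r/\ell_n}v_n^3\,dx\to0\qquad\text{for each }r>0.
\]
By Lemma \ref{lem-green}(3), $m_{\Hc+t_1}<0$ everywhere. So Lemma \ref{lem-local} gives $\scal{f_n,(\Hc+t_1)^{-1}f_n}\leq\Sc^{-1}$ for large $n$. However, \eqref{dual} and $\scal{f_n,u_n}=1$ show that
\[
\scal{f_n,(\Hc+t_1)^{-1}f_n}\geq\frac1{q(u_n)+t_1\|u_n\|_2^2}\geq\frac1{\sigma(t_n)}>\frac1\Sc.
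\]
This contradiction proves the theorem.
\end{proof}

\section{Ground states for a constant magnetic field}\label{S4}

In the rest of the paper, $A$ is as in \eqref{defi-A}. Then (P) holds for every constant $V$. We recall some standard facts (see e.g.\ \cite{AHS}). Let $\nabla_A^\perp$ consist of the first two components of $\nabla_A$, and let $D:=(\partial_1+iA_1)-i(\partial_2+iA_2)$. Then $-(\nabla_A^\perp)^2=D^*D+b$, so
\begin{equation}\label{defi-T}
T(f):=\|\nabla_A^\perp f\|_2^2-b\|f\|_2^2=\|Df\|_2^2\geq0.
\end{equation}
On $L^2(\R^2)$, the operator $D^*D$ has spectrum $\{0,2b,4b,\dots\}$. Its kernel, the lowest Landau level, consists of the $L^2$ functions $P(x_1-ix_2)g(x_\perp)$ with $P$ entire and $g$ as in \eqref{trial}. Finally, the heat kernel of $-\nabla_A^2$ is a phase independent of $t$ times
\begin{equation}\label{mehler}
\frac{bt}{\sinh(bt)}(4\pi t)^{-3/2}\exp\left(-\frac b4\coth(bt)|x_\perp-y_\perp|^2-\frac{(x_3-y_3)^2}{4t}\right).
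\end{equation}
By \eqref{defi-T}, the operator $\Hc_\omega:=-\nabla_A^2+\omega$ is coercive for $\omega>-b$.

\begin{lemma}\label{lem-m}
For $\omega>-b$, the function $m_{\Hc_\omega}$ is the constant
\[
\frac{\sqrt{2b}}{8\pi}\,\zeta\left(\frac12,\frac{\omega+b}{2b}\right).
\]
In particular, it is positive if and only if $\omega<-\kappa_*b$.
\end{lemma}

\begin{proof}
The limit \eqref{defi-m} exists, so we may compute it along $y=x+(0,0,z)$. Put $K(t):=bte^{-\omega t}/\sinh(bt)$. By \eqref{mehler},
\[
|G(x,y)|-\Gamma(x-y)=\int_0^\infty(K(t)-1)(4\pi t)^{-3/2}e^{-z^2/(4t)}dt.
\]
Since $K$ is bounded and $K(t)-1=O(t)$ as $t\to0$, dominated convergence gives
\begin{equation}\label{m-int}
m_{\Hc_\omega}=\int_0^\infty(K(t)-1)(4\pi t)^{-3/2}dt.
\end{equation}
With $s=2bt$ and $a=(\omega+b)/(2b)$, we have $K(t)=se^{-as}/(1-e^{-s})$. The formula now follows from \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-freq}]
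Let $q_\omega(f):=\|\nabla_Af\|_2^2+\omega\|f\|_2^2$. A function $f\neq0$ has a positive multiple admissible for $d(\omega)$ if and only if $q_\omega(f)>0$. This multiple is unique and its action is
\begin{equation}\label{action}
\frac13\left(q_\omega(f)/\|f\|_6^2\right)^{3/2}>0.
\end{equation}

Assume first that $\omega\leq-b$. Take $f_\lambda$ as in \eqref{trial} with $h\in C_0^\infty(\R)$ and $\|h\|_2=1$. Then
\[
q_\omega(f_\lambda)=b+\omega+\lambda^2\|h'\|_2^2,\qquad\|f_\lambda\|_6^2=C\lambda^{2/3}.
\]
As $\lambda$ decreases to $\sqrt{-b-\omega}/\|h'\|_2$, the quantity \eqref{action} tends to zero. So $d(\omega)=0$, and it is not attained.

If $\omega>-b$, then $d(\omega)=\frac13\Sc(\Hc_\omega)^{3/2}$, and the minimizers of the two problems are multiples of each other. By Theorem \ref{theo-crit} and Lemma \ref{lem-m}, they exist exactly when $\omega<-\kappa_*b$. The Euler--Lagrange equation for $\Sc(\Hc_\omega)$ shows that a ground state solves \eqref{ell}. Every non-zero solution is admissible for $d(\omega)$, so (1) is proved.

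Theorem \ref{theo-crit} also shows that $\Sc(\Hc_\omega)=\Sc$, with no minimizer, for $\omega=-\kappa_*b$. This is \eqref{sharp}. The constants are optimal because $\Sc(\Hc_\omega)\leq\Sc$ always holds, and the inequality is strict for $\omega<-\kappa_*b$.
\end{proof}

\begin{remark}
The non-strict form of \eqref{sharp} can be checked independently of Theorem \ref{theo-crit}, by the kernel comparison method of \cite{BFL}. Let $\omega=-\kappa_*b$. The function $\log K$ is strictly concave, vanishes at $0$ with positive slope, and tends to $-\infty$. So $K-1$ changes sign once, from positive to negative, at some $t_0$. Using $bt\coth(bt)\geq1$, the monotonicity of $t\mapsto e^{-|x-y|^2/(4t)}$ and \eqref{m-int}, we get
\[
|G(x,y)|-\Gamma(x-y)\leq\int_0^\infty\frac{K(t)-1}{(4\pi t)^{3/2}}\,e^{-|x-y|^2/(4t)}dt\leq e^{-|x-y|^2/(4t_0)}m_{\Hc_\omega}=0.
\]
Now \eqref{HLS} and \eqref{dual} with $f=|u|^4u$ give $q_\omega(u)\geq\Sc\|u\|_6^2$.
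\end{remark}

\section{Existence and non-existence of normalized ground states}\label{S5}

With $T$ as in \eqref{defi-T}, the energy splits as
\begin{equation}\label{split}
2E(f)=bM(f)+T(f)+Z(f).
\end{equation}
The dilation $f^\lambda(x):=\lambda^{1/2}f(x_\perp,\lambda x_3)$ preserves $M$ and $T$, and it multiplies both terms of $Z$ by $\lambda^2$. Magnetic translations preserve $M$, $T$ and $Z$. For $f\neq0$, we set
\[
\gamma(f):=\left(3\|\partial_3f\|_2^2/\|f\|_6^6\right)^{1/4}.
\]
Then $Z(\gamma(f)f)=0$, and $\gamma(f)<1$ if and only if $Z(f)<0$.

\begin{lemma}\label{lem-poho}
If $\phi\in H^1_A(\R^3)\setminus\{0\}$ solves \eqref{ell} for some $\omega\in\R$, then $Z(\phi)=0$ and $T(\phi)>0$.
\end{lemma}

\begin{proof}
By Kato's inequality and the Brezis--Kato argument \cite{BK} (see also \cite{CS}), $\phi\in L^p_{\rm loc}$ for all $p<\infty$. Hence $\phi\in H^2_{\rm loc}$. Let $\chi\in C_0^\infty(\R^3)$ be real and equal to $1$ near the origin. We test \eqref{ell} with $\chi(x/R)x_3\partial_3\phi$ and take the real part. As $\partial_3$ commutes with $\nabla_A$, we obtain in the limit $R\to\infty$ that
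\[
\|\partial_3\phi\|_2^2-\frac12q_\omega(\phi)+\frac16\|\phi\|_6^6=0.
\]
Since $q_\omega(\phi)=\|\phi\|_6^6$, this is $Z(\phi)=0$.

Suppose that $D\phi=0$. Then $|\phi|^4\phi=-\partial_3^2\phi+(\omega+b)\phi$, so $D(|\phi|^4\phi)=0$ as well. For almost every $x_3$, the function $\phi(\cdot,x_3)$ lies in the lowest Landau level. It is therefore smooth and satisfies $\phi\,(\partial_1-i\partial_2)|\phi|^4=0$. As $|\phi|^4$ is real, $|\phi(\cdot,x_3)|$ is constant, hence zero. This is a contradiction.
\end{proof}

We will work with the relaxed problem
\[
e(c):=\inf\left\{T(f)\ :\ f\in H^1_A(\R^3),\ 0<M(f)\leq c,\ Z(f)\leq0\right\}.
\]
Replacing $f$ by $\gamma(f)f$, we see that the infimum may be restricted to $Z(f)=0$. We need two known sharp inequalities. For $\varphi$ in the lowest Landau level \cite{Carlen} and $h\in H^1(\R)$ \cite{Nagy},
\begin{equation}\label{LLL}
\|\varphi\|_{L^6(\R^2)}^6\leq\frac{b^2}{12\pi^2}\|\varphi\|_{L^2(\R^2)}^6,\qquad\|h\|_{L^6(\R)}^6\leq\frac4{\pi^2}\|h\|_{L^2(\R)}^4\|h'\|_{L^2(\R)}^2.
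\end{equation}
Equality holds for $\varphi=g$ and $h=\cosh^{-1/2}$. Note that the product of the two constants is $3/c_*^2$.

\begin{lemma}\label{lem-e}
If $0<c<c_*$, then $0<e(c)<\frac23\Sc^{3/2}$.
\end{lemma}

\begin{proof}
Fix $\omega\in(-b,-\kappa_*b)$ and let $u=u_\eps$ be given by Lemmas \ref{lem-m} and \ref{lem-trial} for $\Hc_\omega$. With $s:=\|\partial_3u\|_2$, we have $T(u)+s^2\leq q_\omega(u)<\Sc$ and $\gamma(u)^2=\sqrt3s$. Hence
\[
T(\gamma(u)u)<\sqrt3s(\Sc-s^2)\leq\frac23\Sc^{3/2},\qquad M(\gamma(u)u)\leq\sqrt{3\Sc}\,\|u\|_2^2.
\]
The mass is at most $c$ for small $\eps$, which proves the upper bound.

For the lower bound, let $f$ be admissible for $e(c)$. Let $\Pi$ be the projection onto the lowest Landau level in the variable $x_\perp$, which commutes with $\partial_3$. We apply \eqref{LLL} to $\varphi=\Pi f(\cdot,x_3)$ and to $h(x_3)=\|\Pi f(\cdot,x_3)\|_{L^2(\R^2)}$. This gives
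\[
\|\Pi f\|_6^6\leq3(c/c_*)^2\|\partial_3f\|_2^2.
\]
The remainder $w:=f-\Pi f$ satisfies $T(f)=T(w)\geq2b\|w\|_2^2$, so $\|\nabla_A^\perp w\|_2^2\leq\frac32T(f)$. Applying \eqref{sobolev} to $w^\lambda$ and optimizing in $\lambda$, we get
\[
\|w\|_6\leq C\|\nabla_A^\perp w\|_2^{2/3}\|\partial_3w\|_2^{1/3}\leq CT(f)^{1/3}\|\partial_3f\|_2^{1/3}.
\]
Since $Z(f)\leq0$ means that $\|f\|_6\geq3^{1/6}\|\partial_3f\|_2^{1/3}$, the triangle inequality yields
\[
3^{1/6}\leq3^{1/6}(c/c_*)^{1/3}+CT(f)^{1/3}.
\]
Thus $e(c)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-mass}]
In Steps 1--3, we assume that $0<c<c_*$.

{\bf Step 1. The infimum $e(c)$ is attained.} Let $(f_n)$ be a minimizing sequence with $Z(f_n)=0$. After dilations in $x_3$, we may assume that
\[
\|f_n\|_6^6=3\|\partial_3f_n\|_2^2=\Sc^{3/2}.
\]
The sequence is then bounded in $H^1_A(\R^3)$. The form $q_{-b}(f)=T(f)+\|\partial_3f\|_2^2$ is non-negative, and by Lemma \ref{lem-e},
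\[
q_{-b}(f_n)-\Sc\|f_n\|_6^2\to e(c)-\frac23\Sc^{3/2}<0.
\]
By Lemma \ref{lem-nonvan}, we may assume that $f_n$ converges weakly and almost everywhere to $f\neq0$. Put $w_n:=f_n-f$. Weak convergence and the Brezis--Lieb lemma give
\[
M(f)+M(w_n)\leq c+o(1),\qquad T(f)+T(w_n)\to e(c),\qquad Z(f)+Z(w_n)\to0.
\]
Suppose that $Z(f)>0$. For large $n$, we have $0<M(w_n)<c$ and
\[
\gamma(w_n)^4=1+3Z(w_n)/\|w_n\|_6^6\leq1-\delta
\]
with $\delta>0$ independent of $n$. Testing $e(c)$ with $\gamma(w_n)w_n$ gives $e(c)\leq\sqrt{1-\delta}\,e(c)$, contrary to $e(c)>0$. Therefore $Z(f)\leq0$, and $f$ is a minimizer. Moreover $Z(f)=0$, since otherwise $\gamma(f)f$ would have a smaller value of $T$.

{\bf Step 2. The Euler--Lagrange equation.} We claim that $M'(f)$ and $Z'(f)$ are linearly independent over $\R$. If not, then $-\partial_3^2f+\nu f=|f|^4f$ for some $\nu\in\R$. For almost every $x_\perp$, the function $f(x_\perp,\cdot)\in H^1(\R)$ solves this ordinary differential equation. Its non-zero $H^1$ solutions exist only for $\nu>0$, and they differ only by phases and translations (see \cite[Section 8.1]{Cazenave}). So $x_\perp\mapsto\|f(x_\perp,\cdot)\|_{L^2(\R)}$ takes at most two values. By the diamagnetic inequality, this function belongs to $H^1(\R^2)$. Hence it vanishes, which is absurd.

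Near $f$, the set $\mathcal N:=\{M=M(f),\ Z=0\}$ is thus a smooth manifold of real codimension two, and
\[
T'(f)+\mu Z'(f)+\nu M'(f)=0
\]
for some $\mu,\nu\in\R$. Moving along $\{Z=0\}$ in a direction in which $M$ decreases, we see that $\nu\geq0$. If $M(f)<c$, then the opposite direction is also admissible, and $\nu=0$. Testing with $f$, we find
\[
\frac23\mu\|f\|_6^6=T(f)+\nu M(f)>0.
\]
So $\mu>0$. The function $\phi:=f^{\sqrt\mu}$ is again a minimizer for $e(c)$, and it satisfies
\[
T'(\phi)+Z'(\phi)+\nu M'(\phi)=0.
\]
This is \eqref{ell} with $\omega=\nu-b$.

{\bf Step 3. No mass is lost.} Suppose that $\nu=0$. Then the Hessian of $T+Z$ at $\phi$ is non-negative on the tangent space of $\mathcal N$ at $\phi$, which has real codimension two. For any $\psi\in H^1_A(\R^3)$,
\[
\frac12(T+Z)''(\phi)[\psi,\psi]\leq T(\psi)+\|\partial_3\psi\|_2^2-\int|\phi|^4|\psi|^2dx.
\]
Let $Y$ be the complex span of $g$ and $(x_1-ix_2)g$, and let $h\in C_0^\infty(\R)$ with $h(0)=1$. For $\varphi\in Y$, take $\psi(x)=\varphi(x_\perp)h(\lambda x_3)$. Then $T(\psi)=0$, and the right-hand side equals
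\[
\lambda\|h'\|_2^2\|\varphi\|_2^2-\int|\phi|^4|\varphi(x_\perp)|^2|h(\lambda x_3)|^2dx.
\]
As $\lambda\to0$, this quadratic form in $\varphi$ converges to $-\int|\phi|^4|\varphi|^2dx$. The limit is negative definite on $Y$, because a non-zero element of $Y$ has at most one zero. So for small $\lambda$, the Hessian is negative definite on a space of real dimension four. This is a contradiction.

We conclude that $\nu>0$, so $\omega>-b$ and $M(\phi)=c$. By \eqref{split}, $\phi$ minimizes $J(c)$ and $2J(c)=bc+e(c)$. In view of Lemma \ref{lem-e}, part (1) is proved.

{\bf Step 4. The case $c\geq c_*$.} By \eqref{split}, $J(c)\geq bc/2$. Let $h$ be the multiple of $\cosh^{-1/2}$ with $\|h\|_2^2=c$. For $\xi\in\R$, the function $f(x)=g(x_\perp)h(x_3)e^{i\xi x_3}$ has $M(f)=c$ and $T(f)=0$. By the equality cases in \eqref{LLL},
\[
Z(f)=\left(1-(c/c_*)^2\right)\|h'\|_2^2+\xi^2c,
\]
which vanishes for a suitable $\xi$. Hence $J(c)=bc/2$, and every minimizer has $T=0$. By Lemma \ref{lem-poho}, no minimizer solves \eqref{ell}. This proves part (2).
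\end{proof}

\end{document}
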